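\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Cech}{\check C}
\newcommand{\tmax}{t^{\max}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reach}{reach}

\begin{document}
\sloppy
\title{Computing persistent Stiefel-Whitney classes\\ of vector bundles of any rank}
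\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.}
We give a deterministic algorithm that computes the persistent Stiefel-Whitney classes of a \v{C}ech bundle filtration exactly, in every rank, in every degree, and at every scale where they are defined. Its running time is polynomial in the size of the data and of the \v{C}ech complex, and it does not triangulate the Grassmannian. It rests on a dimension reduction of Johnson-Lindenstrauss type which also lowers the rank of the bundle, and on a lower bound for the number of simplices that a nonzero class requires. When only the $N$ points are given, all the lifebars can be computed in time $N^{O(\log N)}$, and we prove that this is optimal under the exponential time hypothesis. They can nevertheless be approximated within any fixed ratio in polynomial time. We also show that the classes of a sampled bundle are recovered up to a noise level of half the reach, and that this constant is optimal.

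\tableofcontents

\section{Introduction}

When each point of a dataset carries a linear subspace, such as an estimated tangent or normal space, the data describe a vector bundle, and one would like to read its characteristic classes. \citet{T22} gave a framework for this. A dataset is a finite subset $X$ of $\R^n\times M(\R^m)$. Up to a scale $\tmax$, the thickening $X^t$ carries a vector bundle of rank $d$, obtained by sending a matrix to the nearest point of the Grassmannian $\G_d(\R^m)$. Its Stiefel-Whitney classes $w_k^t(X)$ are the \emph{persistent Stiefel-Whitney classes} of $X$, and the set of scales at which such a class is nonzero is its \emph{lifebar}. In this work we determine how hard these classes are to compute, and how much noise they tolerate.

\paragraph{Previous work.}
The algorithm of \citet{T22} treats line bundles. It subdivides the complex until a weak star condition holds, and, as explained there, this condition does not certify the output. For $d>1$ it would need a triangulation of the Grassmannian, whose size is exponential in $d$ and $m$ \citep{GMP20}. A simplicial model of $\G_2(\R^4)$ was recently built by \citet{T26}.

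\citet{SP23} encode a sampled bundle as an approximate cocycle. When the cocycle error is small enough, they compute $w_1$ in polynomial time, $w_2$ in time exponential in $d$, and the Euler class for $d=2$. \citet{Gang25} computes classes of all degrees in time polynomial in the number of simplices. That method uses the Wu formula, hence concerns only tangent bundles of closed manifolds. For general bundles and $k\geq2$, we know of no earlier algorithm for $w_k$ that is polynomial in $d$.

Regarding consistency, \citet{T22} recovers the classes of a bundle from a sample at Hausdorff distance at most $\frac1{17}$ of its reach. \citet{Attali24} found the tight conditions under which a union of balls has the homotopy type of the sampled set.

\paragraph{Our contributions.}
Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm that returns cocycles representing all the classes $w_1^t(X),\dots,w_d^t(X)$, for any $t<\tmax$. Its running time is polynomial in the number of simplices and in the bit size of $X$. The exponent does not depend on the rank, the degree, the ambient dimensions or the scale, and no general position is assumed.

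The algorithm has three ingredients. First, a bundle in $\R^m$ over a fine enough complex can be handled by linear algebra over $\Z_2$, on a cell model of its projective bundle. This costs a factor $2^{O(m)}$. Second, one can replace $m$ by the logarithm of the size of the complex without changing the classes (Theorem~\ref{thm:reduction}). Random linear maps are known to preserve distances between subspaces \citep{LLG20}, but they keep the rank $d$, so they cannot bring $m$ below $d$. We lower both numbers, by intersecting the fibers with well-chosen hyperplanes. Third, making the complex fine multiplies its size by $k^{O(k)}$ in degree $k$. This is affordable because $w_k$ vanishes unless the complex has at least $(k/400)^{k/2}$ simplices of dimension $k$ (Theorem~\ref{thm:simplices}).

The \v{C}ech complex of $N$ points can be exponentially large, so it is natural to ask for an algorithm that is polynomial in $N$. We answer this question as follows.
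\begin{itemize}
\item The classes of degree larger than $C\log N$ vanish, and all the lifebars can be computed exactly in time $N^{O(\log N)}$, up to a factor polynomial in the input size (Corollary~\ref{cor:quasi}).
\item Under the exponential time hypothesis, the exponent cannot be replaced by $o(\log N)$ (Theorem~\ref{thm:hard}).
\item If a fixed relative error on the scale is allowed, polynomial time suffices (Theorem~\ref{thm:approx}).
\end{itemize}
Finally, Theorem~\ref{thm:consistency} replaces the sampling constant $\frac1{17}$ by $\frac12$ for the recovery of the classes, and shows that no method works at $\frac12$.

\paragraph{Outline.}
Sect.~\ref{sec:background} recalls the definitions and studies the projection on the Grassmannian. Sect.~\ref{sec:consistency} deals with consistency. The dimension reduction and the vanishing theorems are proved in Sect.~\ref{sec:bundles}, and the algorithm is given in Sect.~\ref{sec:algorithm}. Sect.~\ref{sec:points} studies the complexity in terms of the number of points. A derandomization lemma is proved in the appendix.

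\section{Background}\label{sec:background}

\subsection{\v{C}ech bundle filtrations}

Let $1\le d<m$. We identify $\G=\G_d(\R^m)$ with the set of orthogonal projection matrices of rank $d$, and write $\|\cdot\|$ for the Frobenius norm and $\tau=\sqrt2/2$. For a matrix $A$, let $a_1\geq\dots\geq a_m$ be the eigenvalues of its symmetric part $A^s$, and put $\gap(A)=a_d-a_{d+1}$. By \citet[Subsect.~3.2]{T22}, the distance from $A$ to the medial axis of $\G$ is $\tau\gap(A)$. In particular, $\gap$ is $\sqrt2$-Lipschitz. When $\gap(A)>0$, the nearest point $\pr(A)\in\G$ is the projection on the first $d$ eigenvectors of $A^s$.

Fix $\gamma>0$ and give $E=\R^n\times M(\R^m)$ the norm $|(x,A)|^2=|x|^2+\gamma^2\|A\|^2$. For a compact $X\subset E$, let $X^t$ be its closed $t$-thickening, and put
\[
\Gamma=\min_{(x,A)\in X}\gap(A),\qquad \tmax=\gamma\tau\Gamma .
\]
For $t<\tmax$, the map $p^t(x,A)=\pr(A)$ classifies a bundle on $X^t$, whose Stiefel-Whitney classes are denoted $w_k^t(X)$. Cohomology is taken over $\Z_2$. For $s\le t$, the class $w_k^t(X)$ restricts to $w_k^s(X)$, so the lifebar is an interval that is empty or ends at $\tmax$.

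Given points $z_j$ of a Euclidean space and convex weights $\lambda_j$, with mean $\bar z=\sum\lambda_jz_j$, we have for every point $c$
\begin{equation}\label{eq:var}
\Var_\lambda(z):=\frac12\sum_{i,j}\lambda_i\lambda_j|z_i-z_j|^2=\sum_j\lambda_j|z_j-c|^2-|\bar z-c|^2 .
\end{equation}
The \emph{radius} and \emph{center} of a finite set are those of its smallest enclosing ball. The center lies in the convex hull, and the squared radius equals $\max_\lambda\Var_\lambda(z)$. Hence the radius does not increase when the pairwise distances decrease. By Equation~\eqref{eq:var} with $c=\bar z$, the convex hull of a set of radius $r$ lies in its $r$-thickening.

For finite $X$, the \v{C}ech complex $\Cech^t(X)$ consists of the subsets of radius at most $t$. The \emph{shadow map} $|\Cech^t(X)|\to X^t$ is the identity on vertices and is linear on simplices. The next lemma is proved in \citet{T22} for points in general position.

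\begin{lemma}\label{lem:shadow}
The shadow map of any finite set is a homotopy equivalence.
\end{lemma}

\begin{proof}
Consider the map that sends the barycenter of each simplex $\sigma$ to the center of $\sigma$, and is linear on the barycentric subdivision. The center belongs to the $t$-balls around all the vertices of $\sigma$, so this map is a homotopy equivalence by the nerve theorem for closed convex covers \citep[Theorem~B]{BKRR23}. Both maps send $|\sigma|$ into the convex hull of $\sigma$, which lies in $X^t$. Hence they are homotopic.
\end{proof}

From now on we view $w_k^t(X)$ as a class on $\Cech^t(X)$. We will use two standard facts. Two maps $p,p'$ to $\G$ with $\|p-p'\|<1$ everywhere define isomorphic bundles, since $p'$ is injective on the fibers of $p$. Moreover, a class of degree $k$ on a finite cell complex vanishes if it vanishes on the $k$-skeleton, and any cochain that represents it on the $k$-skeleton is a cocycle representing it on the whole complex.

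\subsection{The projection on the Grassmannian}

\begin{lemma}\label{lem:lip}
If $A$ and $B$ have positive gaps and $Q\in\G$, then
\[
\langle A,\pr(A)-Q\rangle\geq\tfrac12\gap(A)\,\|\pr(A)-Q\|^2,
\qquad
\|\pr(A)-\pr(B)\|\le\frac{2\|A-B\|}{\gap(A)+\gap(B)}.
\]
\end{lemma}

\begin{proof}
Let $q_i\in[0,1]$ be the diagonal entries of $Q$ in an eigenbasis of $A^s$. Then
$\sum_{i\le d}(1-q_i)=\sum_{i>d}q_i=\frac12\|\pr(A)-Q\|^2$, and the inner product equals $\sum_{i\le d}a_i(1-q_i)-\sum_{i>d}a_iq_i$. This gives the first inequality. For the second, add the first one for $(A,\pr(B))$ and for $(B,\pr(A))$, and apply Cauchy-Schwarz.
\end{proof}

The next lemma controls the projection on a simplex whose radius may be arbitrarily close to $\tau$. The first bound in (ii) is the convexity defect estimate for sets of reach $\tau$ \citep{ALS13}.

\begin{lemma}\label{lem:spectrum}
Let $P_0,\dots,P_k\in\G$ have radius less than $\tau$ and center $C$. Let $A=\sum\lambda_jP_j$ be a convex combination, and $V=\Var_\lambda(P)<\frac12$.
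\begin{enumerate}
\item[(i)] We have $a_d>\frac12>a_{d+1}$, and at most two eigenvalues of $A$ lie in $[\frac14,\frac34]$.
\item[(ii)] We have $\|A-\pr(A)\|\le\tau-\sqrt{1/2-V}$ and $\gap(A)\geq\sqrt{1-2V}\geq\sqrt2\,\|A-C\|$.
\item[(iii)] We have $\|\pr(A)-C\|<\tau$ and $\|\pr(A)-\pr(C)\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $A$ lie in $[0,1]$ and add up to $d$, and $V=d-\|A\|^2=\sum a_i(1-a_i)$. Three eigenvalues in $[\frac14,\frac34]$ would give $V\geq\frac9{16}$. Put $\mu=\sum_{i\le d}(1-a_i)=\sum_{i>d}a_i$. Then $V\geq a_d\mu+(1-a_{d+1})\mu\geq\mu$. Thus $1-a_d$ and $a_{d+1}$ are at most $\mu<\frac12$, which proves (i).

Let $h=\|A-\pr(A)\|$. We have $h^2=\sum_{i\le d}(1-a_i)^2+\sum_{i>d}a_i^2\le2\mu^2$, so $h<\tau$ and
\[
V=2\mu-h^2\geq\sqrt2h-h^2=\tfrac12-(\tau-h)^2 .
\]
Moreover $\gap(A)\geq1-\sqrt2h$, and $\|A-C\|^2<\frac12-V$ by Equation~\eqref{eq:var}. This gives (ii) and, by the triangle inequality, the first part of (iii).

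Put $Q=\pr(A)$ and $g=\gap(C)\in(0,1]$, so that $\|C-\pr(C)\|\geq\tau(1-g)$. By Lemma~\ref{lem:lip},
\[
\tfrac12>\|Q-C\|^2=\|\pr(C)-C\|^2+2\langle C,\pr(C)-Q\rangle\geq\tfrac12(1-g)^2+g\,\|Q-\pr(C)\|^2 .
\]
Hence $\|Q-\pr(C)\|^2<1-g/2$.
\end{proof}

\subsection{Notations and model of computation}\label{subsec:model}

We write $\#K$ for the number of cells of a complex $K$. Complexes are given as lists of all their cells. The data $X$ and $\gamma$ are rational, $N$ is the number of points, and $L$ is the bit size of the input, not counting the complex. Running times count bit operations. We use three classical facts.
\begin{enumerate}
\item[(F1)] Given a rational matrix $A$ and $\delta>0$, a rational element of $\G$ within $\delta$ of $\pr(A)$ can be computed in time polynomial in the size of $A$, $\log(1/\delta)$ and $\log(1/\gap(A))$. Its size is polynomial in $m$ and $\log(1/\delta)$. Indeed, compute an approximate orthonormal basis $B$ of the eigenspace \citep{PC99}, round it, and return $B(B^TB)^{-1}B^T$.
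\item[(F2)] The nonzero eigenvalues of a rational matrix of size $L$ have modulus between $2^{-L^{O(1)}}$ and $2^{L^{O(1)}}$, by Cauchy's bound on roots.
\item[(F3)] Rational convex quadratic programs are solved exactly in polynomial time \citep{KTK80}. This applies to centers and squared radii.
\end{enumerate}

\section{Consistency}\label{sec:consistency}

Let $M\subset\R^n\times\G$ be a compact set of positive reach in $E$, for instance the lift of a bundle over a manifold. Its second coordinate defines a bundle, with classes $w_k(M)$. The relevant scale is
\[
R(M)=\min\big(\reach(M),\gamma\tau\big),
\]
the second term being the value of $\tmax$ for $M$.

\begin{theorem}\label{thm:consistency}
Let $X\subset E$ be compact, at Hausdorff distance at most $\epsilon<\frac12R(M)$ from $M$. For every $t\in[\epsilon,R(M)-\epsilon)$, the class $w_k^t(X)$ is defined, the projection $r$ on $M$ is a retraction $X^t\to M$, and $w_k^t(X)=r^*w_k(M)$. In particular, $w_k^t(X)$ restricts to $w_k(M)$, and vanishes if and only if $w_k(M)$ does.

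The constant is optimal: there exist two line bundles $M_0,M_1$ over embedded circles, with $R(M_0)=R(M_1)=1$, $w_1(M_0)\neq0$ and $w_1(M_1)=0$, and a set $X$ within Hausdorff distance $\frac12$ of both.
\end{theorem}

\begin{proof}
We have $M\subset X^t\subset M^{t+\epsilon}$ and $t+\epsilon<R(M)$. Hence $r$ and the map $(x,A)\mapsto\pr(A)$ are defined and continuous on $M^{t+\epsilon}$. The segment from $z\in X^t$ to $r(z)$ stays in $M^{t+\epsilon}$, so $p^t$ is homotopic to $p^t\circ r$. This proves the first part.

For the second part, take $\gamma=\sqrt2$ and $\R^n=\mathbb C^2$, and let $P_\theta$ be the projection on the line of $\R^2$ of angle $\theta$. Put
\[
M_a=\{(ae^{i\theta},e^{2i\theta},P_\theta):\theta\in\R\},\qquad X=M_{1/2}.
\]
Then $M_0$ is a round circle of radius $\sqrt2$ carrying the M\"obius bundle. The bundle on $M_1$ has the nowhere vanishing section $(\cos\theta,\sin\theta)$. The set $M_1$ is congruent to the curve $(e^{i\theta},\sqrt2e^{2i\theta})$, whose reach is $1$ \citep[Appendix~A.2]{T22}. Since $\gamma\tau=1$, we get $R(M_0)=R(M_1)=1$.
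\end{proof}

The first part is the interleaving argument of \citet{T22}, used without homotopy inference. Unlike the result obtained there with the constant $\frac1{17}$, it asserts that $r^*$ is a split injection, and not that it is an isomorphism.

\section{Vector bundles on finite complexes}\label{sec:bundles}

\subsection{Admissible pairs}

In what follows, a \emph{complex} is a finite simplicial complex or a finite subcomplex of a cubical grid. Given $P_v\in\G$ for each vertex $v$ of $K$, we denote by $\bar P\colon|K|\to M(\R^m)$ the extension by barycentric, or multilinear, coordinates.

\begin{definition}
The pair $(K,P)$ is \emph{admissible} if, for each cell, the matrices at its vertices have radius less than $\tau$. It then defines a map $p=\pr\circ\bar P$, hence a bundle, with classes $w_k(K,P)$. Its \emph{mesh} is the maximum of $\|P_u-P_v\|$ over the pairs of vertices that share a cell. It is \emph{fine} if its mesh is at most $\frac1{20}$.
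\end{definition}

Since $\pr$ is a nearest point map, a pair of mesh $\epsilon<\tau$ satisfies
\begin{equation}\label{eq:mesh}
\|p(x)-P_v\|\le2\epsilon\quad\text{whenever $x$ lies in a closed cell with vertex $v$.}
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $X=\{(x_v,A_v)\}$ be finite, $t<\tmax$ and $K\subset\Cech^t(X)$ a subcomplex. Put $P_v=\pr(A_v)$. Then $(K,P)$ is admissible, and $w_k(K,P)$ is the restriction of $w_k^t(X)$ to $K$. A rational admissible pair with the same classes can be computed in time polynomial in $\#K$ and $L$.
\end{lemma}

\begin{proof}
Let $r<\tmax$ be the largest radius of a simplex of $K$. By Lemma~\ref{lem:lip}, $\|P_u-P_v\|\le\|A_u-A_v\|/\Gamma$. So $P$ has radius at most $\tau r/\tmax<\tau$ on each simplex.

For $0\le s\le1$, put $B_v=(1-s)A_v+s\Gamma P_v$. Then $\gap(B_v)\geq\Gamma$ and $\|B_u-B_v\|\le\|A_u-A_v\|$. Hence each $\bar B(x)$ is within $r/\gamma<\tau\Gamma$ of some $B_v$, and has positive gap. Thus $\pr\circ\bar B$ is a homotopy from $\pr\circ\bar A$, which is $p^t$ composed with the shadow map, to $\pr\circ\bar P$.

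For some $v$, the positive number $\gamma^2\Gamma^2-2r^2$ is an eigenvalue of the rational matrix $\gamma^2(A_v^s\otimes I-I\otimes A_v^s)^2-2r^2I$. By (F2), the margin $\tau-\tau r/\tmax$ is at least $2^{-L^{O(1)}}$. Use (F1) to round each $P_v$ with an error smaller than this margin. The new pair is admissible, and the linear homotopy between the two extensions stays at distance less than $\tau$ from $\G$.
\end{proof}

\subsection{Dimension reduction}

\begin{theorem}\label{thm:reduction}
There is an absolute constant $C_0$ with the following property. Let $(K,P)$ have mesh at most $\frac1{60}$. Let $S\geq3$ bound both the number of vertices and the number of pairs of vertices that share a cell. Then there is a fine pair $(K,P')$, with values in some $\G_{d'}(\R^{m'})$, such that
\[
m'\le C_0\lceil\ln S\rceil\qquad\text{and}\qquad w_k(K,P')=w_k(K,P)\ \text{ for all }k .
\]
If $P$ is rational, a rational $P'$ can be computed in polynomial time.
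\end{theorem}

We remove one dimension at a time, by intersecting all the subspaces with a hyperplane $g^\perp$. If $P\in\G$ and $Pg\neq0$, the projection on $\mathrm{im}(P)\cap g^\perp$ is
\[
P^g=P-Pgg^TP/|Pg|^2 .
\]
The following estimate shows that, for a random $g$, distances do not grow to first order.

\begin{lemma}\label{lem:cut}
Let $P\neq Q$ in $\G$, with $d\geq m/2$, and let $0<\eta\le\frac12$. There is a symmetric matrix $M$, depending rationally on $P$, $Q$ and $\eta$, with $\tr M\le12\eta/m$ and $\|M\|\le10/m$, such that
\[
\|P^g-Q^g\|^2\le\|P-Q\|^2\,(1+g^TMg)
\]
for every $g$ such that $|Pg|^2$ and $|Qg|^2$ lie in $[(1-\eta)d,(1+\eta)d]$.
\end{lemma}

\begin{proof}
Put $D=P-Q$, $s=\|D\|^2=2d-2\tr(PQ)$, $u=Pg/|Pg|$ and $v=Qg/|Qg|$. Expanding $\tr(P^gQ^g)$ gives
\[
\|P^g-Q^g\|^2=s+2\big[(1-\langle u,v\rangle^2)-(1-|Qu|^2)-(1-|Pv|^2)\big].
\]
The first parenthesis is the squared distance from $u$ to the line spanned by $Qg$, so it is at most $|Dg|^2/|Pg|^2$. Since $DP=(I-Q)P$, the second equals $|DPg|^2/|Pg|^2$. Likewise, the third equals $|DQg|^2/|Qg|^2$. The inverses of $|Pg|^2$ and $|Qg|^2$ lie between $(1-\eta)/d$ and $(1+2\eta)/d$. So the inequality holds with
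\[
M=\frac2{ds}\big[(1+2\eta)D^2-(1-\eta)(PD^2P+QD^2Q)\big].
\]
The matrices $D^2$, $PD^2P$ and $QD^2Q$ are positive semidefinite, with traces $s$, $s/2$ and $s/2$. Hence $\tr M=6\eta/d$ and $\|M\|\le2(2+\eta)/d$.
\end{proof}

The vector $g$ is chosen deterministically with the next lemma, proved in Appendix~\ref{app}. It is a derandomized Hanson-Wright inequality in the manner of \citet{DGO18}.

\begin{lemma}\label{lem:signs}
Let $M_j$ be finitely many symmetric $m\times m$ matrices of operator norm at most $\frac18$, let $c_j\geq0$, and let $0<\delta\le1$. There exists $g\in\{\pm1\}^m$ such that
\[
\sum_jc_j\exp\big(g^TM_jg-\tr M_j-2\|M_j\|^2\big)\le(1+\delta)\sum_jc_j .
\]
For rational data, $g$ can be computed in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $q=\lceil\ln S\rceil$. For a pair $e=\{u,v\}$ of vertices sharing a cell, write $s_e=\|P_u-P_v\|^2$. The potential
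\[
\Lambda(P)=\Big(\sum_es_e^q\Big)^{1/2q}
\]
is at least the mesh. It is initially at most $S^{1/2q}/60\le1.65/60$. As long as $m>C_0q$, we perform the following step, which lowers $m$ by one. Replacing $P$ with $I-P$ preserves distances and inverts the total Stiefel-Whitney class. By doing so before and after the step if necessary, we may assume that $d\geq m/2$.

\smallskip\noindent\emph{Choice of the hyperplane.}
Choose a rational $\eta$ between $(q/m)^{1/4}$ and $2(q/m)^{1/4}$. For $C_0$ large we have $\eta\le\frac12$, $10q/m\le\frac18$, and
\begin{equation}\label{eq:eta}
\eta^2d/8\geq\sqrt{qm}/16\geq\ln(4Sm^2).
\end{equation}
For $s_e>0$, let $M_e$ be given by Lemma~\ref{lem:cut}. Apply Lemma~\ref{lem:signs}, with $\delta=m^{-2}$, to the matrices $qM_e$ with weights $s_e^q/\Lambda(P)^{2q}$, and to the matrices $\pm\eta P_v/4$ with weights $1/(2Sm^2)$. The resulting sum is at most $(1+m^{-2})^2\le2$. Bounding each vertex term by $2$ gives
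\[
\tfrac\eta4\,\big|\,|P_vg|^2-d\,\big|\le\eta^2d/8+\ln(4Sm^2).
\]
By Equation~\eqref{eq:eta}, $\big|\,|P_vg|^2-d\,\big|\le\eta d$ for all $v$. So Lemma~\ref{lem:cut} applies, and
\[
\Lambda(P^g)^{2q}\le\sum_es_e^q\exp(q\,g^TM_eg)\le\Lambda(P)^{2q}\exp\Big(\frac{12q\eta}m+\frac{200q^2}{m^2}+\frac2{m^2}\Big).
\]
Therefore $\Lambda(P^g)\le\Lambda(P)\exp(6\eta/m+101q/m^2)$.

\smallskip\noindent\emph{Control of the mesh.}
We identify $g^\perp$ with $\R^{m-1}$ by a reflection, and round each $P_v^g$ by (F1) with error at most $1/(2400m_0)$, where $m_0$ is the initial dimension. This keeps the bit sizes polynomial. By Minkowski's inequality, it adds at most $1/(600m_0)$ to the potential. Besides, for $C_0$ large,
\[
\sum_{m>C_0q}\Big(\frac{6\eta}m+\frac{101q}{m^2}\Big)\le48\,C_0^{-1/4}+\frac{101}{C_0}\le\frac1{10}.
\]
So the potential never exceeds $\exp(\frac1{10})\,(\frac{1.65}{60}+\frac1{600})<\frac1{20}$, and all the pairs that occur are fine.

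\smallskip\noindent\emph{Invariance of the classes.}
By Equation~\eqref{eq:mesh}, rounding does not change the isomorphism class of the bundle. Let $p$ and $p^g$ be the maps of $(K,P)$ and $(K,P^g)$. Put $R_v=P_v^g+gg^T/m$ and $r(x)=p^g(x)+gg^T/m$. The map $r$ classifies the sum of the new bundle and a trivial line. Since $|P_vg|^2\geq d/2\geq|g|^2/4$, we have $|P_vy|\geq|y|/2$ for all $y$ in the image of $R_v$. Let $x$ lie in a cell with vertex $v$, and let $z$ be a unit vector in the image of $r(x)$. By Equation~\eqref{eq:mesh}, $|z-R_vz|\le\frac1{10}$, and so
\[
|p(x)z|\geq|P_vR_vz|-\tfrac1{10}-\tfrac1{10}\geq\tfrac9{20}-\tfrac15>0 .
\]
Thus $p$ is an isomorphism from the bundle of $r$ to the bundle of $p$, and the classes are unchanged.
\end{proof}

\subsection{Vanishing in high degrees}

We give two lower bounds on the size of a complex that carries a nonzero class. The first is an argument of integral geometry, of the kind used by \citet{Le93} to bound the volume of cycles in Grassmannians.

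\begin{theorem}\label{thm:simplices}
Let $(K,P)$ be an admissible simplicial pair. If $w_k(K,P)\neq0$ and $k\geq1$, then $K$ has at least $(k/400)^{k/2}$ simplices of dimension $k$.
\end{theorem}

\begin{proof}
We may assume $2\le k\le d$. Let $G$ be an $m\times(d-k+1)$ matrix with independent standard Gaussian entries, and put $f(x,u)=p(x)Gu$ for $u\in\Sph^{d-k}$. If $f$ had no zero over the $k$-skeleton, the bundle would have $d-k+1$ independent sections there, and $w_k$ would vanish. So $f$ has at least two zeros $(x,\pm u)$, whatever $G$ is.

For an open simplex $\Delta$ of dimension $j$, the triples $(x,u,G)$ with $x\in\Delta$ and $f(x,u)=0$ form a manifold whose dimension exceeds that of the space of matrices $G$ by $j-k$. By Sard's theorem, almost surely there is no zero over $\Delta$ if $j<k$, and all zeros are nondegenerate if $j=k$. It remains to show that, for $j=k$, the expected number $Z$ of pairs of zeros over $\Delta$ is at most $(400/k)^{k/2}$.

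If $\bar P$ is not injective on $\Delta$, then every zero is degenerate and $Z=0$. Otherwise we identify $\Delta$ with the flat simplex $\Sigma=\bar P(\Delta)$. In local orthonormal frames, $f$ is a smooth Gaussian field from dimension $d$ to dimension $d$, and each $f(x,u)$ is standard Gaussian. The Kac-Rice formula \citep[Theorem~6.2]{AW09} reads
\[
2Z=\int_{\Sigma\times\Sph^{d-k}}(2\pi)^{-d/2}\,\Ex\big[\,|\det Df|\;\big|\;f=0\,\big].
\]
Fix $A\in\Sigma$, $u$, and an orthonormal basis $B_1,\dots,B_k$ of the tangent space of $\Sigma$. Put $Y_i=D\pr_A(B_i)$. Given $f=0$, the columns of $Df$ are $Y_1h,\dots,Y_kh$, where $h=Gu$ is standard Gaussian in $\ker\pr(A)$, followed by $d-k$ standard Gaussian vectors of the fiber, independent of $h$ and of each other. Hence the conditional expectation is at most $\delta_{d-k}\,\Ex\prod_i|Y_ih|$, where
\[
\delta_l=2^{l/2}\,\Gamma\big(\tfrac{l+1}2\big)/\sqrt\pi
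\]
is the mean absolute determinant of an $l\times l$ Gaussian matrix (here $\Gamma$ is Euler's function). Note that $\delta_l\vol(\Sph^l)=2(2\pi)^{l/2}$. Since $k\geq2$, Jensen's inequality bounds $\Ex|Y_ih|^k$ by $\|Y_i\|^k$ times the $k$-th absolute moment of a standard Gaussian variable, which is at most $k^{k/2}$. By H\"older's inequality,
\[
Z\le k^{k/2}\int_\Sigma\prod_i\|Y_i\|\,dA .
\]

In an eigenbasis of $A$, the differential $D\pr_A$ divides the entries $(i,j)$ and $(j,i)$ by $a_i-a_j$ when $i\le d<j$, and kills the other entries. By Lemma~\ref{lem:spectrum}(i), we have $a_i-a_j\geq\frac14$ except possibly for $(i,j)=(d,d+1)$. Choose the basis so that $B_2,\dots,B_k$ have a zero entry in this position. Then $\|Y_i\|\le4$ for $i\geq2$. By Lemma~\ref{lem:spectrum}(ii), $\|Y_1\|\le1/\gap(A)\le1/\|A-C\|$, where $C$ is the center of the vertices of $\Sigma$.

The edges of $\Sigma$ are shorter than $\sqrt2$, so $\vol(\Sigma)\le2^{k/2}/k!\le(\sqrt2e/k)^k$. We split the integral at $\|A-C\|=1/k$, and use that $\vol(\Sph^{k-1})\le34$ for all $k$. This gives
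\[
Z\le k^{k/2}\,4^{k-1}\big(k\vol(\Sigma)+34\,k^{1-k}\big)\le k^{-k/2}\,4^{k-1}k\big((\sqrt2e)^k+34\big)\le k^{-k/2}\,20^k. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vertices}
There is an absolute constant $C$ such that every admissible simplicial pair with $N\geq2$ vertices satisfies $w_k(K,P)=0$ for $k>C\log N$.
\end{theorem}

\begin{proof}
We first cover the image of $p$ by $N^{O(1)}$ small balls, using Maurey's sampling argument \citep{Pisier81}. Let $A=\bar P(x)$. Draw $l$ vertices independently, with the barycentric coordinates of $x$ as probabilities, and let $B$ be the average of their matrices. Then $\Ex\|A-B\|^2\le1/(2l)$. We fix an absolute constant $l$ such that some outcome satisfies $\|A-B\|\le1/8000$. Over all $x$, there are at most $N^l$ possible matrices $B$, and Lemma~\ref{lem:spectrum} applies to each of them.

Let $\Pi$ be the spectral projection of $B$ for the interval $(\frac14,\frac34)$. Its rank is at most $2$. Put $D=\pr(A)-\pr(B)$, and let $\chi$ be the indicator function of $(\frac12,\infty)$. If $u$ and $v$ are eigenvectors of $A$ and $B$ with eigenvalues $a$ and $b$, then
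\[
\langle u,Dv\rangle=(\chi(a)-\chi(b))\langle u,v\rangle,\qquad\langle u,(A-B)v\rangle=(a-b)\langle u,v\rangle .
\]
For $b\notin(\frac14,\frac34)$ we have $|\chi(a)-\chi(b)|\le4|a-b|$. Thus $\|D(I-\Pi)\|\le4\|A-B\|$, as in the theorem of \citet{DK70}, and $\|D-\Pi D\Pi\|\le8\|A-B\|\le1/1000$. The matrix $\Pi D\Pi$ has norm at most $\sqrt2$, and lies in a space of dimension at most $3$ that depends only on $B$. So the image of $p$ is covered by $O(N^l)$ balls of radius $1/500$.

Consequently, there are $O(N^l)$ elements $Q_i\in\G$ such that the open sets $\{x:\|p(x)-Q_i\|<1/120\}$ cover $|K|$. Let $K'$ be the nerve of this cover. The pair $(K',Q)$ has mesh at most $\frac1{60}$. A partition of unity gives a map $|K|\to|K'|$, whose composite with $\pr\circ\bar Q$ is within $\frac1{30}+\frac1{120}<1$ of $p$. Hence $w_k(K,P)$ is a pullback of $w_k(K',Q)$. By Theorem~\ref{thm:reduction}, the latter is a class of a bundle of rank $O(\log N)$.
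\end{proof}

\section{An algorithm for every $d$}\label{sec:algorithm}

\subsection{Fine pairs}

We use Grothendieck's description of the Stiefel-Whitney classes \citep[Chapter~17]{Hus94}. Let $\xi$ be a subbundle of rank $d$ of $|K|\times\R^m$, let $\mathbb P(\xi)\subset|K|\times\RP^{m-1}$ be its projective bundle, and let $a$ generate $H^1(\RP^{m-1})$. Then $(w_1,\dots,w_d)$ is the only tuple of classes $w_i\in H^i(K)$ such that
\begin{equation}\label{eq:groth}
1\times a^d+w_1\times a^{d-1}+\dots+w_d\times1
\end{equation}
vanishes on $\mathbb P(\xi)$.

\begin{lemma}\label{lem:linear}
Given a rational fine pair $(K,P)$, cocycles representing all the $w_k(K,P)$ can be computed in time polynomial in $2^m$ and the size of the pair.
\end{lemma}

\begin{proof}
Consider a cubical grid of $\R^m$ with a vertex at $0$, whose cubes have diameter between $\frac1{40}$ and $\frac1{20}$. Let $U$ be the union of the cubes contained in the unit ball. This ball has volume $2^{O(m)}m^{-m/2}$, so $U$ has $2^{O(m)}$ cells, and they can be listed by a graph search. The set $U$ is a finite union of boxes centered at $0$. Hence radial projection is a homeomorphism $\partial U\to\Sph^{m-1}$, and $T=\partial U/\pm1$ is a cell structure on $\RP^{m-1}$. The points of $\partial U$ have norm between $\frac{19}{20}$ and $1$.

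Let $W\subset K\times T$ consist of the cells $\sigma\times c$ such that
\[
|P_vz|^2\geq\tfrac12|z|^2\quad\text{for all vertices $v$ of $\sigma$ and $z$ of $c$.}
\]
It is a subcomplex. Let $\xi$ be the bundle of $(K,P)$, and let $(x,z_0)$ be a point of $\sigma\times c$. If $z_0\in\xi_x$, then Equation~\eqref{eq:mesh} gives $|(I-P_v)z|\le\frac3{20}$ for all $v$ and $z$, so the cell is in $W$. If $z_0\perp\xi_x$, then $|P_vz|\le\frac3{20}$, so it is not. Therefore
\[
\mathbb P(\xi)\ \subset\ W\ \subset\ \big(|K|\times\RP^{m-1}\big)\setminus\mathbb P(\xi^\perp).
\]
The space on the right deformation retracts on $\mathbb P(\xi)$. So a class of $|K|\times\RP^{m-1}$ vanishes on $W$ if and only if it vanishes on $\mathbb P(\xi)$.

For $j\le d$, the class $a^j$ is the only nonzero element of $H^j(T)$, so a cellular cocycle $\alpha_j$ representing it is found by linear algebra. We then solve, over $\Z_2$, the linear system
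\[
\delta\omega_i=0\quad(1\le i\le d),\qquad\Big(1\times\alpha_d+\sum_{i=1}^d\omega_i\times\alpha_{d-i}\Big)\Big|_W=\delta\beta,
\]
with unknowns $\omega_i\in C^i(K)$ and $\beta\in C^{d-1}(W)$. By the characterization~\eqref{eq:groth}, it has a solution, and every solution satisfies $[\omega_i]=w_i(K,P)$.
\end{proof}

Call a map $f\colon|K|\to\G$ \emph{slow} if the image of each closed cell has diameter at most $\frac1{100}$.

\begin{proposition}\label{prop:slow}
Let $f$ be slow. Given $K$ and rational $P_v\in\G$ with $\|P_v-f(v)\|\le\frac1{500}$, cocycles representing all the Stiefel-Whitney classes of $f$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
The pair $(K,P)$ has mesh at most $\frac1{60}$, and $\|p-f\|<1$ by Equation~\eqref{eq:mesh}. Apply Theorem~\ref{thm:reduction} with $S=(\#K)^2+2$, and then Lemma~\ref{lem:linear}. We have $2^{m'}=S^{O(1)}$.
\end{proof}

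\subsection{Subdivision}

The derivative of $p$ is not bounded as $t$ approaches $\tmax$. We therefore replace $p$ by a homotopic map before subdividing.

\begin{lemma}\label{lem:subdiv}
Let $(K,P)$ be a rational admissible simplicial pair of dimension $k\geq1$. There are a subdivision $K'$ of $K$, with $\#K'\le(k+1)^{O(k)}\#K$, and a map $f$ homotopic to $p$ that is slow on $K'$. The complex $K'$, and the values of $f$ at its vertices up to $\frac1{500}$, can be computed in time polynomial in $(k+1)^k$ and the size of the pair.
\end{lemma}

\begin{proof}
For each simplex $\sigma$, let $C_\sigma$ be the center of $\{P_v:v\in\sigma\}$, and put $F_\sigma=\pr(C_\sigma)$. Let $\bar F$ be the linear extension to the barycentric subdivision. By Lemma~\ref{lem:spectrum}(iii), for every face $\sigma'\subset\sigma$,
\[
\|F_{\sigma'}-C_\sigma\|<\tau\qquad\text{and}\qquad\|F_{\sigma'}-F_\sigma\|<1 .
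\]
By the first inequality, for $x\in|\sigma|$, every point of the segment from $\bar P(x)$ to $\bar F(x)$ is a convex combination of elements of $\G$ lying in the open ball of center $C_\sigma$ and radius $\tau$. Such a point has positive gap, so $f=\pr\circ\bar F$ is homotopic to $p$.

By the second inequality, the variance of $F$ on a simplex of the barycentric subdivision is at most $\frac12(1-\frac1{k+1})$. Lemma~\ref{lem:spectrum}(ii) gives $\gap(\bar F)\geq(k+1)^{-1/2}$. By Lemma~\ref{lem:lip}, $\pr$ is $\sqrt{k+1}$-Lipschitz on the image of $\bar F$.

Order the vertices of the barycentric subdivision by dimension, and let $K'$ be its edgewise subdivision of order $r=100(k+1)^2$ \citep{EG00}. This cuts a $j$-simplex into $r^j$ simplices, and each new edge vector is $1/r$ times a sum of at most $j$ old edge vectors. On a simplex of $K'$, the map $\bar F$ thus varies by at most $k/r$, and $f$ by at most $\frac1{100}$.

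The matrices $C_\sigma$ are computed by (F3). By Lemma~\ref{lem:spectrum}(ii), $\gap(C_\sigma)^2$ is bounded below by a positive rational number of polynomial size. So (F1) gives the $F_\sigma$, and then the values of $f$, to the required accuracy.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a finite set $X\subset E$, the parameters $d$ and $\gamma$, and a subcomplex $K$ of $\Cech^t(X)$ for some $t<\tmax$, and returns simplicial cocycles on $K$ representing the restrictions of $w_1^t(X),\dots,w_d^t(X)$. Its running time is $(\#K\cdot L)^{O(1)}$, with an absolute exponent.
\end{theorem}

\begin{proof}
Compute a rational admissible pair $(K,P)$ with Lemma~\ref{lem:transfer}. Then, for each $k$ from $1$ to $d$:
\begin{enumerate}
\item If $K$ has fewer than $(k/400)^{k/2}$ simplices of dimension $k$, return $0$.
\item Otherwise, apply Lemma~\ref{lem:subdiv} to the $k$-skeleton of $K$, which gives $K'$ and $f$.
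\item Compute a cocycle $\omega$ on $K'$ representing the $k$-th class of $f$, by Proposition~\ref{prop:slow}.
\item Return the cochain whose value on a $k$-simplex of $K$ is the sum of the values of $\omega$ on the $k$-simplices that subdivide it.
\end{enumerate}
Step 1 is correct by Theorem~\ref{thm:simplices}. Step 4 applies the dual of the subdivision chain map. Its output represents $w_k$ on the $k$-skeleton, hence on $K$. If step 2 is reached, then $K$ has a $k$-simplex, so $2^k\le\#K$, and
\[
k^k\le400^k(\#K)^2\le(\#K)^{11}.
\]
Therefore $\#K'=(\#K)^{O(1)}$, and all the steps take polynomial time.
\end{proof}

The theorem applies to Delaunay complexes, and to the Vietoris-Rips complexes at scales below $\tmax/\sqrt2$ used by \citet{T22}, since both are subcomplexes of \v{C}ech complexes.

\begin{corollary}\label{cor:lifebar}
The lifebar of $w_k(X)$ can be computed exactly in time polynomial in $L$ and in the number of simplices of dimension at most $k$ and radius less than $\tmax$. This time is at most $N^{O(k)}L^{O(1)}$.
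\end{corollary}

\begin{proof}
List these simplices by adding one vertex at a time. Their radii are compared with $\tmax$ using (F2), as in the proof of Lemma~\ref{lem:transfer}. Compute a cocycle for $w_k$ on the resulting complex. For each radius $t$ that occurs, test whether its restriction to the simplices of radius at most $t$ is a coboundary. The lifebar is $[t^\dagger,\tmax)$, where $t^\dagger$ is the first radius at which it is not. It is empty if there is no such radius.
\end{proof}

\section{Complexity in the number of points}\label{sec:points}

In this section the input contains no complex.

\subsection{Exact and approximate lifebars}

Lemma~\ref{lem:transfer} and Theorem~\ref{thm:vertices} show that only $O(\log N)$ degrees matter. With Corollary~\ref{cor:lifebar}, we obtain the following.

\begin{corollary}\label{cor:quasi}
For $N\geq2$, we have $w_k^t(X)=0$ for all $k>C\log N$ and all $t<\tmax$. All the lifebars of $X$ can be computed exactly in time $N^{O(\log N)}L^{O(1)}$.
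\end{corollary}

To reach polynomial time, we project $X$ to logarithmic dimension, which nearly preserves the \v{C}ech filtration \citep{Sheehy14}, and we replace the union of balls by a union of cubes, as in \citet{CKR19}. The new step is to carry the bundle to the cubes by a slow map.

\begin{theorem}\label{thm:approx}
Fix a rational $\eta\in(0,1]$. There is a deterministic polynomial time algorithm that takes $X$, $d$, $\gamma$ and a rational $t>0$ with $(1+\eta)t<\tmax$, and returns, for each $k$, a true statement among ``$w_k^t(X)=0$'' and ``$w_k^{(1+\eta)t}(X)\neq0$''.
\end{theorem}

\begin{proof}
Write $X=\{z_v\}$, $\theta=\eta/100$, $t_j=(1+\theta)^jt$ and $\delta=\theta\eta^2/30000$. By the deterministic Johnson-Lindenstrauss lemma \citep{DGO18}, we can compute rational points $y_v\in\R^D$, with $D=O(\theta^{-2}\log N)$, such that
\[
|z_u-z_v|\le|y_u-y_v|\le(1+\theta)|z_u-z_v| .
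\]
Let $Y=\{y_v\}$ and $s=t_6\le(1+\eta/10)t$. Then
\begin{equation}\label{eq:sandwich}
\Cech^t(X)\subset\Cech^{t_1}(Y)\subset\Cech^s(Y)\subset\Cech^s(X).
\end{equation}
Take a grid whose cubes have diameter between $\delta t/2$ and $\delta t$. Let $K$ be formed by the cubes whose center is within $t_1+\delta t/2$ of $Y$. Then $Y^{t_1}\subset|K|\subset Y^{t_2}$. By comparing volumes, $\#K\le N\cdot O(1/\delta)^D$, which is polynomial in $N$.

For each vertex $y$ of $K$, use (F3) to find convex weights $\lambda(y)$ minimizing
\[
J_y(\lambda)=\sum_v\lambda_v|y-y_v|^2-\theta\Var_\lambda(z).
\]
Up to an additive constant, $\partial J_y/\partial\lambda_v=|y-y_v|^2-\theta|z_v-\bar z|^2$. This quantity is minimal for $v$ in the support of $\lambda(y)$, and it is at most $t_2^2$ for some $v$. Let $r$ be the largest value of $|y-y_v|$ on the support. There $|z_v-\bar z|\le2r$, so $r^2\le t_2^2+4\theta r^2$, and $r\le t_5$.

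Extend $\lambda$ multilinearly. For every $y\in|K|$, the support of $\lambda(y)$ lies within $t_5+\delta t\le s$ of $y$. We get a map $\lambda\colon|K|\to|\Cech^s(Y)|$. Let $\bar y=\sum\lambda_v(y)y_v$. By Equation~\eqref{eq:var}, each point $c$ of the segment $[y,\bar y]$ satisfies $\sum\lambda_v(y)|c-y_v|^2\le s^2$. Hence the composite of $\lambda$ with the shadow map is homotopic to the inclusion $|K|\subset Y^s$.

Put $\omega=\lambda^*w_k^s(X)$. By Equation~\eqref{eq:sandwich}, Lemma~\ref{lem:shadow} and the inclusion $Y^{t_1}\subset|K|$, if $\omega=0$ then $w_k^t(X)=0$. If $\omega\neq0$, then $w_k^s(X)\neq0$, and so $w_k^{(1+\eta)t}(X)\neq0$.

It remains to compute $\omega$. It is the $k$-th class of $f=\pr\circ\bar A$, where $\bar A(y)$ is the matrix part of $\bar z(y)=\sum\lambda_v(y)z_v\in X^s$. We have $\gamma\gap(\bar A)\geq\sqrt2(\tmax-s)\geq\eta t$. Let $y,y'$ be vertices of a cube. Since $J_y$ is the sum of a linear function and $\theta|\bar z|^2$, optimality gives
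\[
J_y(\lambda(y'))-J_y(\lambda(y))\geq\theta|\bar z(y)-\bar z(y')|^2 .
\]
Adding the symmetric inequality, we obtain
\[
2\theta|\bar z(y)-\bar z(y')|^2\le\sum_v\big(\lambda_v(y')-\lambda_v(y)\big)\big(|y-y_v|^2-|y'-y_v|^2\big)\le4s\delta t .
\]
So $\bar z$ varies by at most $t\sqrt{3\delta/\theta}=\eta t/100$ on each cube. By Lemma~\ref{lem:lip}, $f$ is slow. We conclude with Proposition~\ref{prop:slow}.
\end{proof}

\subsection{A matching lower bound}

The exponential time hypothesis implies that 3-colorability of graphs with $\nu$ vertices cannot be decided in time $2^{o(\nu)}$ \citep{IPZ01}.

\begin{theorem}\label{thm:hard}
Under the exponential time hypothesis, no algorithm decides whether $w_d^t(X)\neq0$, given $X$, $d$ and the rational number $t^2$, in time $L^{o(\log L)}$. This holds even for $\gamma=1$, $X\subset\R^n\times\G$ and $t\le\frac1{30}$.
\end{theorem}

Let $k\geq2$, and let $H$ be a graph whose vertices are split into nonempty independent sets $H_0,\dots,H_k$. We build an instance with $d=k$ in which $w_k^t(X)\neq0$ if and only if $H$ has a clique of size $k+1$. The set $X$ samples a copy of $\RP^k$ with a hole, and the hole can only be filled by a clique.

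\paragraph{A projective space with a flat disc.}
Let $W\subset\R^{k+1}$ be the hyperplane $\sum x_i=0$, and $\Sph^k$ the unit sphere of $\R\oplus W\subset\R^{k+2}$. For $u=(u_0,u')\in\Sph^k$, put
\[
\psi(u)=\max(0,|u'|^2-u_0^2),\qquad\ell(u)=(u_0,\psi(u)u'),\qquad\Psi(u)=(u_0u',P(u)),
\]
where $P(u)\in\G_k(\R^{k+2})$ is the projection on the orthogonal complement of $\ell(u)$ in $\R\oplus W$. Since $\frac25\le|\ell|\le1$, the map $\Psi$ is Lipschitz with an absolute constant. It is even, so it is defined on $\RP^k$, and it takes rational values on rational lines. Deforming $\psi$ linearly to $1$ shows that $P$ classifies the complement of the tautological line bundle. Hence $w_k(P)=a^k\neq0$.

Let $M$ be the image of $\Psi$ and $P_0=P(1,0)$. The region $|u'|\le\tau$ is mapped onto the flat disc
\[
\mathcal D=\{(x,P_0):x\in W,\ |x|\le\tfrac12\}.
\]
Consider the section $\zeta(x,A)=\pr(A)(1,-x)$. Computing in the plane spanned by $(1,0)$ and $(0,u')$, we find
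\[
|\zeta(\Psi(u))|=(\psi(u)+u_0^2)\,|u'|/|\ell(u)|\geq|u'|/2 .
\]
If $z=(x,A)$ is within $r\le\frac1{15}$ of $\Psi(u)$, then $\|\pr(A)-P(u)\|\le2r$, so $|\zeta(z)-\zeta(\Psi(u))|\le4r$. If moreover $\zeta(z)=0$, then $|u'|\le8r<\tau$. Thus:
\begin{equation}\label{eq:zero}
\text{every point of $M$ within $\tfrac1{15}$ of a zero of $\zeta$ belongs to $\mathcal D$.}
\end{equation}

\paragraph{A sample with a hole.}
Let $y_j=\frac1{100}(e_j-\frac1{k+1}\mathbf 1)\in W$ for $0\le j\le k$, where $\mathbf 1=\sum e_i$. These points form a regular simplex centered at $0$. Let $\rho\in[\frac1{150},\frac1{100}]$ be their common norm.

\begin{lemma}\label{lem:hole}
One can compute, in time $2^{O(k)}$, a rational set $Z\subset M$ such that
\begin{enumerate}
\item[(i)] every $(x,P_0)\in Z\cap\mathcal D$ satisfies $|x|^2\geq\rho^2(1+\frac1{2k})$;
\item[(ii)] every point of $M$ is within $\rho$ of $Z$ or of some $(y_j,P_0)$.
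\end{enumerate}
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:linear}, a grid gives $2^{O(k)}$ rational directions forming a net of the sphere, at any fixed accuracy. Applying $\Psi$, we get a $\rho/10$-net of $M$. Discard its points that violate (i). Then add $2^{O(k)}$ points $(z,P_0)$ with $\rho^2(1+\frac1{2k})\le|z|^2\le\rho^2(1+\frac1k)$, such that every unit vector of $W$ has inner product at least $0.9$ with some $z/|z|$.

A point of $M$ whose net point was discarded is within $1.3\rho$ of $(0,P_0)$, which is a zero of $\zeta$. By~\eqref{eq:zero}, it has the form $(x,P_0)$ with $|x|\le1.3\rho$. The regular simplex has inradius $\rho/k$, so $\langle x,y_j\rangle\geq|x|\rho/k$ for some $j$. If $|x|\le2\rho/k$, this gives $|x-y_j|\le\rho$. Otherwise, one of the added points satisfies
\[
|x-z|^2\le\rho^2(1+\tfrac1k)+|x|^2-1.8\rho|x|\le\rho^2(1+\tfrac1k)-\tfrac12\rho|x|\le\rho^2 . \qedhere
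\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $b\geq4$ exceed the number of vertices of $H$. To each vertex $h$, attach its vertex-edge incidence vector, padded with private coordinates so that it has exactly $b$ ones. These vectors $\phi(h)$ satisfy $|\phi(h)|^2=b$. For $h\neq h'$, the product $\langle\phi(h),\phi(h')\rangle$ is $1$ if $h,h'$ are adjacent, and $0$ otherwise. Put $\beta=(b+k)/(k+1)$, and note that $\beta\le b-\beta$. Choose a rational $\delta>0$ of polynomial size with $2501\,b\,\delta^2<\rho^2/(2k)$. Define
\[
X=\{(y_j,\delta\phi(h),P_0):0\le j\le k,\ h\in H_j\}\cup\{(x,0,P):(x,P)\in Z\},\qquad t^2=\rho^2+\delta^2(b-\beta).
\]
Then $t\le\frac1{30}<\tmax$. The instance is built in time polynomial in $2^k$ and the size of $H$.

Suppose that $h_0,\dots,h_k$ is a clique, with $h_j\in H_j$, and let $\bar\phi$ be the mean of the $\phi(h_j)$. Then $|\bar\phi-\phi(h_j)|^2=b-\beta$ and $|\bar\phi|^2=\beta\le b-\beta$. By Lemma~\ref{lem:hole}(ii), $X^t$ contains all the points $(x,\delta\bar\phi,P)$ with $(x,P)\in M$. So $w_k^t(X)$ pulls back to $a^k$ on $\RP^k$, and is nonzero.

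Conversely, suppose that $w_k^t(X)\neq0$. Extend $\zeta$ by ignoring the middle coordinate. As the bundle has rank $k$, the section $\zeta$ vanishes at the shadow of some point of $\Cech^t(X)$. Let $\lambda$ be the barycentric coordinates of this point, so that $\Var_\lambda\le t^2$. The vertices in the support of $\lambda$ are within $2t\le\frac1{15}$ of the shadow. By~\eqref{eq:zero}, they all lie over $\mathcal D$. There $\zeta(x,P_0)=(0,-x)$, so the mean of their first coordinates is $0$.

Let $\mu$ be the total weight on $Z$, and $\Lambda_j$ the total weight on $H_j$. Then $|\sum\Lambda_jy_j|\le\mu/2$. Since $|\sum\Lambda_jy_j|^2=10^{-4}\big(\sum\Lambda_j^2-\frac{(1-\mu)^2}{k+1}\big)$, we deduce that $\sum\Lambda_j^2\le\frac1{k+1}+2500\mu$. Consequently,
\begin{equation}\label{eq:theta}
\Theta:=\Big|\sum_h\lambda_h\phi(h)\Big|^2\le b\sum_j\Lambda_j^2+\sum_{i\neq j}\Lambda_i\Lambda_j\le\beta+2500\,b\mu .
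\end{equation}
By Equation~\eqref{eq:var} and Lemma~\ref{lem:hole}(i),
\[
\Var_\lambda\geq\rho^2+\frac{\mu\rho^2}{2k}+\delta^2\big((1-\mu)b-\Theta\big)\geq t^2+\mu\Big(\frac{\rho^2}{2k}-2501\,b\,\delta^2\Big).
\]
It follows that $\mu=0$, that $\Lambda_j=\frac1{k+1}$ for all $j$, and that equality holds in Equation~\eqref{eq:theta}. Hence any two vertices of the support that lie in different parts are adjacent, and $H$ has a clique of size $k+1$.

Finally, take a graph with $\nu$ vertices, and split them into $k+1=\lceil\sqrt\nu\,\rceil$ groups of size at most $\lceil\sqrt\nu\,\rceil$. Let $H_j$ be the set of proper 3-colorings of the $j$-th group, which we may assume nonempty. Join two colorings of different groups when they are compatible. The graph is 3-colorable if and only if $H$ has a clique of size $k+1$. Here $L=2^{O(\sqrt\nu)}$, so an algorithm running in time $L^{o(\log L)}$ would decide 3-colorability in time $2^{o(\nu)}$.
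\end{proof}

When $H$ is a single clique, this construction has $N=2^{O(k)}$ points and $w_k^t(X)\neq0$. So the bound $C\log N$ in Theorem~\ref{thm:vertices} is optimal up to the constant.

\section{Conclusion}

The persistent Stiefel-Whitney classes of a \v{C}ech bundle filtration can be computed, in all ranks and degrees, in time polynomial in the size of the \v{C}ech complex. In terms of the points alone, the exact problem is quasi-polynomial, and no easier under the exponential time hypothesis, while the approximate problem is polynomial.

These are statements of complexity theory. The exponents given by our proofs are very large, and we have not implemented the algorithm. Finding a practical version remains open. Our arguments also depend on the Frobenius norm. We do not know whether a polynomial bound that is uniform in the degree holds for bundles given by approximate cocycles, or by projections that are close only in operator norm.

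\appendix
\section{Supplementary material for Sect.~\ref{sec:bundles}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Let $O_j$ be $M_j$ with its diagonal set to zero. Its operator norm is at most $\frac14$, and $g^TM_jg-\tr M_j=g^TO_jg$ for every $g\in\{\pm1\}^m$. For $0\le i\le m$, define
\[
U_j(g_1,\dots,g_i)=\Ex\exp(h^TO_jh),\qquad h=(g_1,\dots,g_i,h_{i+1},\dots,h_m),
\]
where $h_{i+1},\dots,h_m$ are independent standard Gaussian variables. Since $-\ln(1-x)\le x+x^2$ for $|x|\le\frac12$, and $\tr O_j=0$, the initial value satisfies
\[
U_j(\emptyset)=\det(I-2O_j)^{-1/2}\le\exp(2\|O_j\|^2)\le\exp(2\|M_j\|^2).
\]

Gaussian integration shows that $U_j(g_1,\dots,g_i,s)=\exp(\alpha s^2+\beta s+\kappa)$ for some numbers $\alpha<\frac12$, $\beta$ and $\kappa$. As $O_j$ has zero diagonal, $h^TO_jh$ is affine in $s$. By H\"older's inequality, $U_j$ is log-convex in $s$, so $\alpha\geq0$. The average over $s=\pm1$ is therefore
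\[
e^{\kappa+\alpha}\cosh\beta\le e^{\kappa+\alpha+\beta^2/2}\le e^\kappa(1-2\alpha)^{-1/2}e^{\beta^2/(2-4\alpha)}=U_j(g_1,\dots,g_i),
\]
the last equality being the Gaussian average over $s$. Hence one of the two choices of $g_{i+1}$ does not increase $\sum_jc_j\exp(-2\|M_j\|^2)\,U_j$. This sum starts at most at $\sum c_j$, and after $m$ choices it equals the left-hand side of the lemma.

For rational data, each $U_j$ is the inverse square root of a rational determinant, times the exponential of a rational number of modulus $O(m)$. So the two candidate sums can be evaluated with relative error $\delta/(10m)$ in polynomial time. Choosing the smaller computed value at each step loses a factor of at most $1+\delta$ in total.
\end{proof}

\end{document}
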